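\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Heis}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\di}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Thin homotopy and metric trees]{Thin homotopy, holonomy, and factorization through metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
A homotopy of paths is thin if its derivative has rank at most one. We prove that a loop of class $C^r$, $1\leq r\leq\infty$, factors through a metric tree if and only if it can be contracted by a thin homotopy of the same class. It follows that two smooth paths have the same parallel transport for all $SU(2)$-connections, or the same signature, exactly when they are joined by a smooth thin homotopy. Such homotopies were previously available in the class $C^1$. We deduce that the smooth horizontal fundamental group of the first Heisenberg group embeds in the Lipschitz one. We also show that the two-dimensional analogue is false: surface holonomy does not determine a smooth surface up to smooth thin homotopy. This answers a question of Kapranov negatively in the smooth category.
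\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the regularity of homotopies that sweep out no area. Let $N$ be a smooth manifold and let $1\leq r\leq\infty$. Given $C^r$ paths $\gamma_0,\gamma_1:[0,1]\to N$ with the same endpoints, a {\em $C^r$ thin homotopy} between them is a homotopy $H\in C^r([0,1]^2,N)$ that fixes the endpoints and satisfies $\rank DH\leq 1$ everywhere. Paths are not assumed to be immersed.

The notion goes back to Barrett \cite{Ba} and, in the above form with $r=\infty$, to Caetano and Picken \cite{CP}. Smooth paths modulo smooth thin homotopy form the groupoid that underlies the holonomy description of gauge fields; see \cite{Me,SW1}. Parallel transport is constant on thin homotopy classes. We are interested in the converse problem: {\em do connections distinguish all smooth thin homotopy classes?} Our main result says that they do, and that the same is true in every class $C^r$.

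\begin{theorem}
\label{T1}
If $\gamma:[0,1]\to N$ is a loop of class $C^r$, $1\leq r\leq\infty$, then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\gamma$ factors through a metric tree.
\item[(b)] There is a $C^r$ thin homotopy from $\gamma$ to the constant loop.
\item[(c)] There is a Lipschitz homotopy $H$ from $\gamma$ to the constant loop, fixing the endpoints, with $\rank DH\leq 1$ almost everywhere.
\item[(d)] Every smooth connection on $N\times SU(2)$ has trivial holonomy along $\gamma$.
\end{itemize}
If $N=\R^n$, they are also equivalent to:
\begin{itemize}
\item[(e)] The signature of $\gamma$ is trivial.
\end{itemize}
\end{theorem}

Condition (a) means that $\gamma=\phi\circ\psi$, where $T$ is a metric tree, the maps $\psi:[0,1]\to T$ and $\phi:T\to N$ are continuous, and $\psi(0)=\psi(1)$. The {\em signature} of $\gamma$ is the sequence of iterated integrals $\int_{0<x_1<\dots<x_k<1}\gamma'(x_1)\otimes\dots\otimes\gamma'(x_k)\,dx$, $k\geq1$. It is trivial if all of them vanish.

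Chen \cite{Ch} showed that the signature determines a piecewise regular path up to translation, reparametrization and retracing. Hambly and Lyons \cite{HL} characterized the rectifiable paths with trivial signature as the tree-like ones. The closest result to ours is due to Tlas \cite{Tl}, who proved the equivalence of (a), (b) and (d) for $r=1$. His theorem provides a $C^1$ homotopy even if the loop is smooth, so it does not settle the problem for the groupoid of Caetano and Picken. To our knowledge the implication (a)$\Rightarrow$(b) was open for all $r\geq2$. It is the new part of Theorem~\ref{T1}.

\begin{theorem}
\label{T2}
Two $C^r$ paths in $N$, $1\leq r\leq\infty$, with the same endpoints are joined by a $C^r$ thin homotopy if and only if they have the same parallel transport for every smooth connection on $N\times SU(2)$. For $N=\R^n$ this happens if and only if they have the same signature.
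\end{theorem}

Our starting point is the theorem of Esmayli and Haj{\l}asz \cite{EH}, which builds on the work of Wenger and Young \cite{WY}: if a Lipschitz map on a cube has metric derivative of rank at most one, then the length metric pulled back by the map is the metric of a tree. This gives (c)$\Rightarrow$(a), and it reduces the problem to contracting a tree smoothly. Goldstein and Haj{\l}asz \cite{GH} used the same factorization to {\em approximate} maps of rank at most one by smooth ones. Here approximation is not enough, because the given loop has to be kept exactly.

We say that a $C^1$ homotopy $H$ is {\em subordinate} to $\gamma$ if for every point $p$ of its domain there is $x$ such that $H(p)=\gamma(x)$ and the image of $DH(p)$ is contained in $\R\gamma'(x)$. Such a homotopy is thin. The implication (a)$\Rightarrow$(b) follows from a more precise result.

\begin{theorem}
\label{T3}
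If a $C^r$ loop $\gamma:[0,1]\to\R^n$, $1\leq r\leq\infty$, factors through a metric tree, then there is a $C^r$ homotopy from $\gamma$ to the constant loop which fixes the endpoints and is subordinate to $\gamma$.
\end{theorem}

Contracting the tree along its geodesics gives only a Lipschitz homotopy. The tree may have infinitely many branch points, and the loop may pass through them with non-zero speed. The natural remedy, which is also the plan of \cite{Tl}, is to make the loop stop at all such points before contracting. Two difficulties appear for $r\geq 2$. There must be enough time for infinitely many stops, and the change of parameter that produces them is in general not smooth.

Theorem~\ref{T3} has an application to sub-Riemannian geometry. DeJarnette, Haj{\l}asz, Lukyanenko and Tyson \cite{DHLT} introduced the smooth horizontal homotopy groups $\pi_k^H$ and the Lipschitz homotopy groups $\pi_k^{\rm Lip}$, and they asked how the two compare for the Heisenberg groups $\Heis^n$. Wenger and Young \cite{WY} showed that the natural map $\pi_k^H(\Heis^n)\to\pi_k^{\rm Lip}(\Heis^n)$ need not be injective.

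\begin{theorem}
\label{T4}
In a purely $2$-unrectifiable sub-Riemannian manifold, every smooth horizontal loop which is Lipschitz null-homotopic is null-homotopic through a smooth horizontal homotopy. In particular, $\pi_1^H(\Heis^1)\to\pi_1^{\rm Lip}(\Heis^1)$ is injective.
\end{theorem}

Our last result shows that Theorem~\ref{T2} is special to dimension one. Let $Q=[0,1]^2$. A homotopy $H:Q\times[0,1]\to\R^n$ of surfaces is called {\em thin} if $\rank DH\leq2$, and the restrictions of $H$ to the four lateral faces have rank at most one. The holonomy of a fake-flat $2$-connection is invariant under smooth thin homotopies \cite{MP,SW2}. Kapranov \cite{Ka} asked whether the holonomy of the universal translation invariant $2$-connection, now called the {\em surface signature}, determines a surface up to translation and thin homotopy. Bischoff and Lee \cite{BL} proved that it does for piecewise linear surfaces.

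\begin{theorem}
\label{T5}
There are $F,G\in C^\infty(Q,\R^3)$, equal to the same constant near $\partial Q$, with the following properties:
\begin{itemize}
\item[(a)] No thin homotopy of class $C^2$ joins $F$ to $G$.
\item[(b)] There are $F_j\to F$ and $G_j\to G$ in $C^\infty$ such that $F_j$ and $G_j$ are joined by a $C^\infty$ thin homotopy which is constant near $\partial Q\times[0,1]$.
\end{itemize}
\end{theorem}

By (b), every invariant of smooth thin homotopy which is continuous in the $C^\infty$ topology takes the same value at $F$ and $G$. This applies to surface holonomies and to the coefficients of the surface signature, since they solve ordinary differential equations whose coefficients depend continuously on the surface. Thus Kapranov's question has a negative answer for smooth surfaces and smooth homotopies.

\begin{remark}
The proof of (a) uses Sard's theorem, and we make no claim about $C^1$ or Lipschitz thin homotopies of surfaces. We also do not prove an analogue of Theorem~\ref{T3} for maps defined on spheres of higher dimension.
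\end{remark}

Statements that are known or standard are called lemmata. The new ones are called theorems or propositions.

\subsection*{Structure of the paper}
Section~\ref{S2} collects the results that we quote. In Section~\ref{S3} we cut a loop into pairs of arcs that retrace each other, and we estimate the lengths of these arcs. In Section~\ref{S4} we deform the loop to one that stops at the ends of all the arcs. The new loop is contracted in Section~\ref{S5}, which proves Theorem~\ref{T3}. Theorems~\ref{T1}, \ref{T2} and~\ref{T4} are deduced in Section~\ref{S6}. Section~\ref{S7}, which is independent of Sections~\ref{S3}--\ref{S6}, contains the proof of Theorem~\ref{T5}.

\subsection*{Notation}
The length of a curve is $\ell(\gamma)$, and the length of an interval is $|I|$. The letter $k$ stands for a finite integer with $1\leq k\leq r$. We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on $k$, on the loop and on auxiliary data fixed once and for all, but not on the interval or the point under consideration. We fix a non-decreasing $\beta\in C^\infty(\R)$ with $\beta=0$ on $(-\infty,1/3]$ and $\beta=1$ on $[2/3,\infty)$. All derivatives of $\beta$ vanish wherever $\beta\in\{0,1\}$. The manifold $N$ is regarded as a submanifold of some $\R^n$.

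\section{Preliminaries}
\label{S2}

\subsection{Thin homotopies}
\label{S21}
Write $\gamma_0\sim\gamma_1$ if there is a $C^r$ thin homotopy from $\gamma_0$ to $\gamma_1$. Replacing $H(x,t)$ by $H(x,\beta(t))$ allows us to concatenate homotopies without loss of regularity, so $\sim$ is an equivalence relation. If $\sigma_0,\sigma_1:[0,1]\to[0,1]$ are smooth and agree at $0$ and $1$, then
\begin{equation}
\label{e1}
\gamma\circ\sigma_0\sim\gamma\circ\sigma_1
\qquad\text{through}\qquad
\gamma\big((1-t)\sigma_0(x)+t\sigma_1(x)\big).
\end{equation}
This homotopy is subordinate to $\gamma$. In particular $\gamma\sim\gamma\circ\beta$, and the latter path is constant near the endpoints.

Many authors require paths and homotopies to be constant near $x=0,1$ and stationary near $t=0,1$. This leads to the same relation, as one sees by combining $H(\beta(x),\beta(t))$ with \eqref{e1}.

\subsection{Metric trees}
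A {\em metric tree} is a geodesic space in which any two distinct points $p,q$ are the endpoints of exactly one arc, denoted by $[p,q]$. For a Lipschitz map $H$ from $[0,1]^2$ to a metric space, let
$$
d_H(p,q)=\inf\{\ell(H\circ c):\ c\text{ is a rectifiable curve from $p$ to $q$}\}.
$$
Let $Z_H$ be the metric space obtained by identifying points at distance zero. Then $H=\phi\circ\psi$, where the quotient map $\psi:[0,1]^2\to Z_H$ and the induced map $\phi$ are Lipschitz. The next result is \cite[Theorem~1.9]{EH}, in the form in which it is proved there. Here $\md$ is Kirchheim's metric derivative \cite{Ki}. For Euclidean targets $\rank\md(H,p)=\rank DH(p)$ almost everywhere.

\begin{lemma}[Esmayli--Haj{\l}asz]
\label{L1}
If $\rank\md(H,p)\leq1$ almost everywhere, then $Z_H$ is a metric tree.
\end{lemma}

If $H$ is a null-homotopy of a loop $\gamma$ with fixed endpoints, then $H$ is constant on three sides of the square, so $\psi(0,0)=\psi(1,0)$. Hence under the assumption of Lemma~\ref{L1} the loop $\gamma$ factors through a metric tree.

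Following \cite{HL}, we call a continuous $h:[0,1]\to[0,\infty)$ with $h(0)=h(1)=0$ a {\em height function} of $\gamma:[0,1]\to\R^n$ if
\begin{equation}
\label{e2}
|\gamma(x)-\gamma(y)|\leq h(x)+h(y)-2\min_{[x,y]}h
\qquad\text{for all $x\leq y$.}
\end{equation}
It is well known that the right hand side is a pseudometric whose quotient is a metric tree. Thus a loop with a height function factors through a metric tree. We obtain a converse by measuring heights in the length metric pulled back to the tree.

\begin{lemma}
\label{L2}
If a Lipschitz loop $\gamma$ in $\R^n$ factors through a metric tree, then it has a height function such that
\begin{equation}
\label{e3}
|h(x)-h(y)|\leq\ell(\gamma|_{[x,y]})
\qquad\text{for all $x\leq y$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma=\phi\circ\psi$, $o=\psi(0)$, and $d(p,q)=\ell(\phi|_{[p,q]})$. A path from $p$ to $q$ in a tree visits all points of $[p,q]$, and the first visits occur in the order of the arc. Therefore $d(\psi(x),\psi(y))\leq\ell(\gamma|_{[x,y]})$.

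Define $h(x)=d(o,\psi(x))$, and let $m$ be the center of the tripod spanned by $o$, $\psi(x)$, $\psi(y)$. Since $d$ is additive along arcs,
$$
|h(x)-h(y)|\leq d(\psi(x),\psi(y))=h(x)+h(y)-2d(o,m),
$$
which gives \eqref{e3}. Also $m\in\psi([x,y])$, so $d(o,m)\geq\min_{[x,y]}h$. As $|\gamma(x)-\gamma(y)|\leq d(\psi(x),\psi(y))$, we get \eqref{e2}.
\end{proof}

The following two lemmata are the main results of \cite{HL} and \cite{Tl}, the second one for the group $SU(2)$.

\begin{lemma}[Hambly--Lyons]
\label{L3}
A Lipschitz path in $\R^n$ has trivial signature if and only if it has a height function.
\end{lemma}

\begin{lemma}[Tlas]
\label{L4}
Let $\gamma$ be a $C^1$ loop in $N$, constant near the endpoints. Every smooth connection on $N\times SU(2)$ has trivial holonomy along $\gamma$ if and only if there is a $C^1$ thin homotopy from $\gamma$ to the constant loop.
\end{lemma}

\subsection{Functions of one variable}
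For $g\geq0$ the next result goes back to \cite{CJS}. The general case is trivial for $m=1$, and for $m\geq2$ it is contained in \cite[Theorem~2.2]{GG}.

\begin{lemma}
\label{L5}
If $g\in C^m([0,1])$ is real valued, $m\geq1$, then $|g|^{1/m}$ has bounded variation.
\end{lemma}

\begin{lemma}
\label{L6}
If $g\in C^k(K,\R^n)$, where $K$ is a compact interval, then for $1\leq j\leq k$,
$$
|K|^j\sup_K|g^{(j)}|\leq C(k,n)\Big(\di g(K)+|K|^k\osc_K g^{(k)}\Big).
$$
\end{lemma}
\begin{proof}
We may assume that $K=[0,1]$. If $P$ is the Taylor polynomial of $g$ of degree $k$ at $0$, then $g-P$ and its derivatives up to order $k$ are bounded by $\osc_K g^{(k)}$. It remains to note that $\di P(K)$ is a norm on the finite dimensional space of such polynomials modulo constants.
\end{proof}

\section{Decomposition of a loop into edges}
\label{S3}

In Sections~\ref{S3}--\ref{S5}, $\gamma$ is a non-constant loop as in Theorem~\ref{T3}. By \eqref{e1} we may assume that it is constant near $0$ and $1$. Let $h$ be given by Lemma~\ref{L2}. We extend $\gamma$ and $h$ to $\R$ by constants, so \eqref{e2} and \eqref{e3} hold on $\R$.

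\begin{proposition}
\label{P1}
The set $\{\gamma'\neq0\}$ is the union of a countable family $\mathcal J$ of compact intervals with disjoint interiors such that, with $\ell_J=\ell(\gamma|_J)$:
\begin{itemize}
\item[(a)] $\max_J|\gamma'|\leq4\sqrt n\,\min_J|\gamma'|$ for $J\in\mathcal J$.
\item[(b)] On each $J\in\mathcal J$, either $h'=|\gamma'|$ or $h'=-|\gamma'|$.
\item[(c)] $\sum_J\ell_J^{1/k}<\infty$ for every $k$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $U$ be a component of $\{\gamma'\neq0\}$. Arbitrarily close to a local maximum of $h$ there are points $x<y$ with $h(x)=h(y)=\min_{[x,y]}h$, and then $\gamma(x)=\gamma(y)$ by \eqref{e2}. Since $\gamma$ is locally injective in $U$, the function $h$ has no local maximum in $U$. Hence there is $x_0\in U$ such that $h$ is strictly monotone on each of the two components of $U\setminus\{x_0\}$.

On an interval where $h$ is monotone, \eqref{e2} and \eqref{e3} give
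$$
|\gamma(x)-\gamma(y)|\leq|h(x)-h(y)|\leq\ell(\gamma|_{[x,y]}).
$$
Thus $|h'|=|\gamma'|$ there.

Let $V$ be the maximum of the absolute values of the components of $\gamma'$. For $i\geq0$ let $x_{i+1}$ be the first point to the right of $x_i$ where $V$ equals $2V(x_i)$ or $V(x_i)/2$. Define $x_{-1},x_{-2},\dots$ in the same way, going left. Since $V$ is positive in $U$ and vanishes at its endpoints, these points exist and converge to the endpoints of $U$. Let $\mathcal J$ consist of all intervals $[x_i,x_{i+1}]$, for all $U$. Then (a) and (b) hold.

For $k=1$, (c) says that $\gamma$ has finite length. Let $k\geq2$ and $v_J=\max_JV$. The values of $V^{1/(k-1)}$ at the two ends of $J$ differ by at least $c_kv_J^{1/(k-1)}$, where $c_k>0$. This function has bounded variation by Lemma~\ref{L5}, because $\gamma'\in C^{k-1}$. Hence $\sum_Jv_J^{1/(k-1)}<\infty$. Finally, Young's inequality yields
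$$
\ell_J^{1/k}\lesssim(v_J|J|)^{1/k}\leq v_J^{1/(k-1)}+|J|.\qedhere
$$
\end{proof}

An {\em excursion at level $s\geq0$} is a component of $\{h>s\}$. Any two excursions are disjoint or nested. By \eqref{e2}, $\gamma$ takes the same value at the two ends of an excursion.

Suppose that $J\in\mathcal J$ lies to the left of $J'\in\mathcal J$, that $h$ increases on $J$, and that $h$ decreases on $J'$. There is an excursion at level $s$ which starts in the interior of $J$ and ends in the interior of $J'$ if and only if
$$
\max\Big\{\min_Jh,\ \min_{J'}h\Big\}<s<\min_{[\max J,\,\min J']}h.
$$
If this interval of levels is non-empty, we call the pair $e=(J,J')$ an {\em edge}, and we denote the interval by $(a_e,a_e+\ell_e)$. Let $I_e^+\subset J$ and $I_e^-\subset J'$ be the open intervals that $h$ maps onto it. The curve $\gamma|_{I_e^-}$ retraces $\gamma|_{I_e^+}$, and both have length $\ell_e$.

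Let $M_e$ be the closed interval between $I_e^+$ and $I_e^-$, and let
$$
P_e=I_e^+\cup M_e\cup I_e^-.
$$
Then $P_e$ is an excursion at level $a_e$, and $h\geq a_e+\ell_e$ on $M_e$. We write $e\prec e'$ if $P_{e'}\subset M_e$. In that case $a_{e'}\geq a_e+\ell_e$.

\begin{proposition}
\label{P2}
The edges have the following properties:
\begin{itemize}
\item[(a)] The intervals $I_e^\pm$ are pairwise disjoint, and $\gamma'=0$ almost everywhere outside their union.
\item[(b)] If $e\neq e'$ and $P_e\cap P_{e'}\neq\varnothing$, then $e\prec e'$ or $e'\prec e$.
\item[(c)] $\sum_e\ell_e^{1/k}<\infty$ for every $k$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) An interior point of $J\in\mathcal J$ is an endpoint of exactly one excursion. This gives disjointness.

Let $Y$ be the image under $h$ of the complement of the interiors of all $J\in\mathcal J$. This complement consists of a countable set and of the set $\{\gamma'=0\}$, where $h'=0$ by \eqref{e3}. Hence $Y$ has measure zero. If $x$ is an interior point of $J$ and $h(x)\notin Y$, then the other end of the excursion determined by $x$ is also interior to an interval of $\mathcal J$. Thus $x$ belongs to some $I_e^\pm$. Since $h$ is bi-Lipschitz on $J$, this applies to almost all $x\in J$.

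(b) The excursions $P_e$ and $P_{e'}$ are nested, say $P_{e'}\subset P_e$. By (a), both intervals $I_{e'}^\pm$ lie in $M_e$, and hence so does $P_{e'}$.

(c) Regard the edges as the edges of a simple graph with vertex set $\mathcal J$, ordered along the line. By (b), there are no edges $(J_1,J_1')$ and $(J_2,J_2')$ with $J_1<J_2<J_1'<J_2'$. Therefore every finite subgraph is outerplanar, and so $m$ vertices span at most $2m$ edges. Since $\ell_e\leq\min\{\ell_J,\ell_{J'}\}$ for $e=(J,J')$, we obtain
$$
\#\{e:\ell_e>\eta\}\leq2\,\#\{J:\ell_J>\eta\}
\qquad\text{for all $\eta>0$.}
$$
Integration with respect to $d(\eta^{1/k})$ gives $\sum_e\ell_e^{1/k}\leq2\sum_J\ell_J^{1/k}<\infty$.
\end{proof}

The decomposition allows us to write $\gamma$ as a series. Define $c_e\in C^r([0,1],\R^n)$ by
$$
c_e(s)=\gamma(x)-\gamma(\inf I_e^+),
\qquad\text{where $x\in\overline{I_e^+}$ and $h(x)=a_e+s\ell_e$.}
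$$
Let $b_e(x)=\min\{1,(h(x)-a_e)/\ell_e\}$ for $x\in P_e$, and $b_e(x)=0$ otherwise. Because $I_e^-$ retraces $I_e^+$, the vector $c_e(b_e(x))$ is the integral of $\gamma'$ over $(I_e^+\cup I_e^-)\cap(-\infty,x]$. Hence Proposition~\ref{P2}(a) yields
\begin{equation}
\label{e4}
\gamma(x)=\gamma(0)+\sum_ec_e(b_e(x))
\qquad\text{for all $x\in\R$.}
\end{equation}

\section{Slowing down a loop}
\label{S4}

We now give each edge enough time for the loop to start and stop on it. Stretching intervals in this manner is a classical way of constructing functions with prescribed critical values; see \cite{BN}. What has to be proved here is that the resulting change of parameter can be realized by a $C^r$ homotopy.

For every $k$ the numbers
$$
\lambda_{e,k}=\ell_e^{1/k}+|I_e^+|+|I_e^-|
$$
are summable over $e$. Enumerate the edges. There are numbers $w_e>\lambda_{e,1}$ such that
\begin{equation}
\label{e5}
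\sum_ew_e<\infty
\qquad\text{and}\qquad
\lim_{e\to\infty}\frac{\lambda_{e,k}}{w_e}=0\quad\text{for every $k$.}
\end{equation}
Indeed, for one value of $k$ divide the terms of the series by the square roots of its tails. Then add the resulting sequences with rapidly decreasing positive coefficients, and add $\lambda_{e,1}$.

If $I=I_e^\pm$, we write $I=(x_I,x_I+|I|)$, $w_I=w_e$, $\ell_I=\ell_e$ and $\lambda_{I,k}=\lambda_{e,k}$. The homeomorphism
$$
\Xi(x)=x+\sum_I(w_I-|I|)\,\frac{|I\cap(-\infty,x]|}{|I|}
$$
of $\R$ has a $1$-Lipschitz inverse, and it maps $I$ onto an interval $\tilde I=(y_I,y_I+w_I)$. Let $\Lambda=\Xi(1)$ and $E=\R\setminus\bigcup_I\tilde I$. Define
$$
\theta(y)=
\begin{cases}
\Xi^{-1}(y)&\text{if $y\in E$,}\\
x_I+|I|\,\beta\big((y-y_I)/w_I\big)&\text{if $y\in\tilde I$.}
\end{cases}
$$
The function $\theta$ is non-decreasing and Lipschitz. Also $\theta\leq0$ on $(-\infty,0]$ and $\theta\geq1$ on $[\Lambda,\infty)$.

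Fix a non-negative $\rho\in C_0^\infty(-1,1)$ with integral $1$, and let
$$
\theta_t(y)=\int\theta(y-t\xi)\rho(\xi)\,d\xi,
\qquad 0\leq t\leq1.
$$

\begin{proposition}
\label{P3}
The map $H_1(y,t)=\gamma(\theta_t(y))$ is of class $C^r$ on $\R\times[0,1]$, and it is subordinate to $\gamma$.
\end{proposition}
\begin{proof}
The function $\theta_t(y)$ is continuous. It is smooth in $(y,t)$ for $t>0$ and near the points of $\tilde I\times\{0\}$. Thus it suffices to fix $k$ and $y_0\in E$, and to prove that
\begin{equation}
\label{e6}
D^jH_1(y,t)\to0
\quad\text{as $(y,t)\to(y_0,0)$, $t>0$,}
\qquad 1\leq j\leq k.
\end{equation}
Indeed, all derivatives up to order $k$ then extend continuously to $t=0$. Subordination follows from the chain rule off $E\times\{0\}$, and from $DH_1=0$ on this set.

Let $\omega$ be the modulus of continuity of $\gamma^{(k)}$; it is bounded. Suppose that $\theta_t(y)$ belongs to a compact interval $K$, and that for some $\tau>0$ its derivatives in $(y,t)$ satisfy $|D^j\theta_t(y)|\lesssim|K|\tau^{-j}$ for $1\leq j\leq k$. Then the chain rule and Lemma~\ref{L6} give
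\begin{equation}
\label{e7}
|D^jH_1(y,t)|\lesssim\tau^{-j}\big(\di\gamma(K)+|K|^k\omega(|K|)\big),
\qquad1\leq j\leq k.
\end{equation}
Let $W=[y-t,y+t]$. We consider two cases.

\noindent\underline{Case 1: $W\subset\tilde I$ for some $I$.}
Differentiating $\theta$ under the integral sign, we see that \eqref{e7} applies with $K=\bar I$ and $\tau=w_I$. Since the numbers $w_I$ are bounded,
$$
|D^jH_1(y,t)|\lesssim w_I^{-j}(\ell_I+|I|^k)\lesssim(\lambda_{I,k}/w_I)^k.
$$
By \eqref{e5} this is as small as we wish, except for finitely many $I$. If $I$ is one of the exceptions and $(y,t)$ is close enough to $(y_0,0)$, then $W$ lies inside one of the outer thirds of $\tilde I$. There $\theta$ is constant, so the derivatives of $H_1$ vanish.

\noindent\underline{Case 2: $W\cap E\neq\varnothing$.}
Let $K=\theta(W)$, so $|K|\lesssim t$. This time we differentiate the kernel $t^{-1}\rho((y-\cdot)/t)$. Its derivatives of order $j\geq1$ have integral zero and $L^1$ norm $\lesssim t^{-j}$. Hence \eqref{e7} applies with $\tau=t$.

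If an interval $I$ meets $K$, then $W$ meets the middle third of $\tilde I$. Since $W$ also contains a point outside $\tilde I$, it follows that $w_I\leq6t$ and $\tilde I\subset[y-7t,y+7t]$. By Proposition~\ref{P2}(a),
$$
\di\gamma(K)\leq\sum_{I\cap K\neq\varnothing}\ell_I
\leq\eps(t)\sum_{I\cap K\neq\varnothing}w_I^k\leq\eps(t)(14t)^k,
$$
where $\eps(t)=\sup\{\ell_I/w_I^k:\ w_I\leq6t\}$. By \eqref{e5}, $\eps(t)\to0$ as $t\to0$. Therefore
$$
|D^jH_1(y,t)|\lesssim\eps(t)+\omega(|K|)\to0.
$$
The two cases together prove \eqref{e6}.
\end{proof}

\section{Proof of Theorem~\ref{T3}}
\label{S5}

The loop $\gamma\circ\theta$ is given by the series \eqref{e4} with $b_e$ replaced by $B_e=b_e\circ\theta$. We shall retract the edges one at a time, in the order in which the loop descends along them. Let
$$
A_e(t)=1-\beta\big((t-y_{I_e^-})/w_e\big),
$$
and define
\begin{equation}
\label{e8}
H_2(y,t)=\gamma(0)+\sum_ec_e\big(\nu_e(y,t)\big),
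\qquad
\nu_e(y,t)=B_e(y)A_e(t).
\end{equation}
The series converges uniformly, because $|c_e|\leq\ell_e$. We have $H_2(\cdot,0)=\gamma\circ\theta$. Also $H_2(y,t)=\gamma(0)$ if $t=\Lambda$ or $y\notin(0,\Lambda)$.

\begin{proposition}
\label{P4}
The map $H_2$ is of class $C^r$ on $\R^2$, and it is subordinate to $\gamma$.
\end{proposition}
\begin{proof}
\underline{Step 1: one term of the series.}
Fix $k$ and $e$. For $I=I_e^\pm$ and $\xi\in[0,1]$ let
$$
u_I(\xi)=\ell_e^{-1}\gamma(x_I+|I|\xi),
\qquad
s_I(\xi)=b_e(x_I+|I|\xi).
$$
By Proposition~\ref{P1}, $1\lesssim|u_I'|\lesssim1$, and $s_I$ is a $C^r$ diffeomorphism of $[0,1]$ with $s_I'=\pm|u_I'|$. Moreover
$$
c_e=\ell_e\big(u_{I_e^+}\circ s_{I_e^+}^{-1}-u_{I_e^+}(0)\big),
\qquad
B_e(y)=s_I\big(\beta((y-y_I)/w_e)\big)\quad\text{for $y\in\tilde I$.}
$$
Outside the middle thirds of $\tilde I_e^\pm$ the function $B_e$ is locally constant, with values $0$ and $1$. Hence $c_e\circ\nu_e$ is of class $C^r$.

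Let $\mu=1$ if $k=1$. Otherwise define $\mu\geq1$ by $\mu^{k-1}=\lambda_{e,k}^k/\ell_e$. Call a map $g$ {\em admissible} if $|D^jg|\lesssim\mu^{j-1}$ for $1\leq j\leq k$. Equivalently, the derivatives of orders $1,\dots,k$ of the rescaled map $\mu g(\cdot/\mu)$ are $\lesssim 1$. The second description shows that compositions of admissible maps are admissible. So is the inverse of an admissible function with $|g'|\gtrsim1$.

The map $u_I$ is admissible. For $k=1$ this is clear. For $k\geq2$, Lemma~\ref{L6} applied to $\gamma$ on $\bar I$ gives
$$
|u_I^{(k)}|\lesssim(\ell_e+|I|^k)/\ell_e\lesssim\mu^{k-1}.
$$
The intermediate derivatives are estimated by applying the same lemma to $u_I'$, with $k-1$ in place of $k$, on intervals of length $1/\mu$.

Since $s_I'=\pm|u_I'|$ and $|u_I'|\gtrsim1$, the function $s_I$ is admissible as well. So are $\beta$ and the multiplication map on $[0,1]^2$. It follows that $\ell_e^{-1}c_e\circ\nu_e$ is admissible in the variables $y/w_e$ and $t/w_e$. Thus
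\begin{equation}
\label{e9}
|D^j(c_e\circ\nu_e)|\lesssim\ell_e\mu^{j-1}w_e^{-j}\lesssim(\lambda_{e,k}/w_e)^k,
\qquad1\leq j\leq k.
\end{equation}

\noindent\underline{Step 2: the terms do not interact.}
We claim that
\begin{equation}
\label{e10}
e\prec e'\ \text{ and }\ \nu_{e'}(y,t)>0
\qquad\Longrightarrow\qquad
\nu_e(y,t)=1.
\end{equation}
Indeed, $B_{e'}(y)>0$ means that $\theta(y)\in P_{e'}\subset M_e$, so $B_e(y)=1$. Also $\tilde I_{e'}^-$ lies to the left of $\tilde I_e^-$, so $A_{e'}(t)>0$ implies $A_e(t)=1$.

By \eqref{e10} and Proposition~\ref{P2}(b), the sets $O_e=\{0<\nu_e<1\}$ are pairwise disjoint. The derivatives of $A_e$ and $B_e$ vanish wherever the respective function equals $0$ or $1$. Hence the derivatives of $c_e\circ\nu_e$ vanish outside $O_e$.

Consequently, at each point at most one term of the differentiated series \eqref{e8} is non-zero. By \eqref{e9} and \eqref{e5}, the suprema of these terms tend to zero. The differentiated series therefore converges uniformly, and $H_2\in C^k$. Since $k$ was arbitrary, $H_2\in C^r$.

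\noindent\underline{Step 3: subordination.}
Fix $(y,t)$, and write $x=\theta(y)$ and $\nu_e=\nu_e(y,t)$. Let
$$
m=\sup\big(\{0\}\cup\{a_e+\nu_e\ell_e:\ \nu_e>0\}\big).
$$
Then $m\leq h(x)$, because $\nu_e\leq b_e(x)$. Let $x'$ be the largest point of $(-\infty,x]$ with $h(x')=m$. Then $h\geq m$ on $[x',x]$. We claim that $b_e(x')=\nu_e$ for every edge $e$.

If $a_e\geq m$, both numbers are zero. Let $a_e<m$. Then $x'\in P_e$ if and only if $x\in P_e$, and both numbers are zero if $x\notin P_e$. Suppose that $x\in P_e$, so that $b_e(x')=\min\{1,(m-a_e)/\ell_e\}$. There are two possibilities.
\begin{itemize}
\item Some edge $e'\succ e$ has $\nu_{e'}>0$. Then $m\geq a_e+\ell_e$, and $\nu_e=1$ by \eqref{e10}.
\item No such edge exists. Then every $e'\neq e$ with $\nu_{e'}>0$ satisfies $e'\prec e$, and hence $a_{e'}+\nu_{e'}\ell_{e'}\leq a_e<m$. It follows that $m=a_e+\nu_e\ell_e$.
\end{itemize}
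In both cases $b_e(x')=\nu_e$, as claimed.

Now \eqref{e4} shows that $H_2(y,t)=\gamma(x')$. If $DH_2(y,t)\neq0$, then by Step 2 the point $(y,t)$ belongs to exactly one set $O_e$, and the image of $DH_2(y,t)$ is spanned by $c_e'(\nu_e)$. Since $0<b_e(x')<1$, the point $x'$ lies in $I_e^+$ or $I_e^-$. Hence $c_e'(\nu_e)$ is a multiple of $\gamma'(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\alpha$ be the increasing affine map of $[0,1]$ onto $[-1,\Lambda+1]$, and let $\sigma=\theta_1\circ\alpha$. The function $\sigma$ is smooth, $\sigma(0)\leq0$ and $\sigma(1)\geq1$. The three maps
$$
\gamma\big((1-t)x+t\sigma(x)\big),
\qquad
H_1(\alpha(x),1-t),
\qquad
H_2(\alpha(x),\Lambda t)
$$
take $\gamma$ successively to $\gamma\circ\sigma$, to $\gamma\circ\theta\circ\alpha$, and to the constant loop. By Propositions~\ref{P3} and~\ref{P4}, they are of class $C^r$ and subordinate to $\gamma$. Each of them equals $\gamma(0)$ for $x=0$ and $x=1$. It remains to concatenate them as in Section~\ref{S21}.
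\end{proof}

\section{Proofs of Theorems~\ref{T1}, \ref{T2} and~\ref{T4}}
\label{S6}

\begin{proof}[Proof of Theorem~\ref{T1}]
The implication (a)$\Rightarrow$(b) follows from Theorem~\ref{T3}, since a homotopy subordinate to $\gamma$ takes values in $N$. The implication (b)$\Rightarrow$(c) is obvious, and (c)$\Rightarrow$(a) follows from Lemma~\ref{L1}.

The loops $\gamma$ and $\gamma\circ\beta$ are thinly homotopic and have the same holonomy. Thus Lemma~\ref{L4} gives (b)$\Rightarrow$(d)$\Rightarrow$(c). Finally, (a)$\Leftrightarrow$(e) follows from \eqref{e2} and Lemmata~\ref{L2} and~\ref{L3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume that $\gamma_0$ and $\gamma_1$ are constant near the endpoints. Denote concatenation by $*$ and the reversed path by $\bar\gamma$. Replacing $H(x,t)$ by $H(\beta(x),t)$ and using \eqref{e1}, we see that $\sim$ is compatible with concatenation of such paths.

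The paths have the same parallel transport, or the same signature, exactly when the loop $\gamma_0*\bar\gamma_1$ satisfies (d), or (e), of Theorem~\ref{T1}. Each of these conditions is equivalent to $\gamma_0*\bar\gamma_1\sim{\rm const}$. If this holds, then \eqref{e1} yields
$$
\gamma_0\sim(\gamma_0*\bar\gamma_1)*\gamma_1\sim{\rm const}*\gamma_1\sim\gamma_1.
$$
Conversely, $\gamma_0\sim\gamma_1$ implies $\gamma_0*\bar\gamma_1\sim\gamma_1*\bar\gamma_1\sim{\rm const}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $H$ be a null-homotopy of a smooth horizontal loop $\gamma$, Lipschitz with respect to the Carnot--Carath\'eodory metric. Pure $2$-unrectifiability means that the image of every Lipschitz map defined on a planar set has zero two-dimensional Hausdorff measure. By Kirchheim's area formula \cite{Ki}, $\rank\md(H,\cdot)\leq1$ almost everywhere.

By Lemma~\ref{L1}, $\gamma$ factors through a metric tree. Theorem~\ref{T3} provides a smooth null-homotopy subordinate to $\gamma$. It is horizontal, because $\gamma$ is. The last assertion follows since $\Heis^1$ is purely $2$-unrectifiable \cite{AK}.
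\end{proof}

\section{Proof of Theorem~\ref{T5}}
\label{S7}

The surfaces $F$ and $G$ will have two sheets each. Near a generic point the four sheets cancel in pairs, but the pairing changes across a curve of positive area. A thin homotopy can change the pairing only over critical values, so this contradicts Sard's theorem. That theorem was also used to exclude smooth fillings of low rank in \cite{DHLT}.

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $\D$ be the open unit disc. Let $\Gamma\subset\bar\D$ be a Jordan arc of positive area which meets $\partial\D$ exactly at its endpoints \cite{Os}. Then $\D\setminus\Gamma$ has two components $U_1,U_2$, and $\Gamma\subset\partial U_1\cap\partial U_2$. Choose an open disc $\D'\Subset\D$ such that $\Gamma\cap\D'$ has positive area, and a point $p_0\in(\partial\D\cap\partial U_1)\setminus\Gamma$.

For $i=1,2$ choose a non-negative $u_i\in C^\infty(\R^2)$ with $\{u_i>0\}=U_i\cap\D'$. We may construct it as a series, convergent in $C^\infty$, of non-negative bump functions with compact supports in $U_i\cap\D'$. Denote the partial sums by $u_{i,j}$.

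Write the points of $\Sph^2$ as $(p,z)\in\bar\D\times\R$. Let $q:Q\to\Sph^2$ be a smooth map which equals $(p_0,0)$ near $\partial Q$, and which is a diffeomorphism over the complement of that point. For $u,v\in C_0^\infty(\D)$ the map
$$
\Phi_{u,v}:\Sph^2\to\R^3,
\qquad
\Phi_{u,v}(p,z)=\big(p,\ v(p)+\chi_{\{z>0\}}\,u(p)\big)
$$
is smooth. We define
$$
F=\Phi_{u_1,0}\circ q,
\qquad
G=\Phi_{u_1,u_2}\circ q.
$$
The maps $F_j$ and $G_j$ are defined in the same way, with $u_{i,j}$ in place of $u_i$. Clearly $F_j\to F$ and $G_j\to G$ in $C^\infty$.

\noindent\underline{Proof of (b).}
By the Schoenflies theorem, $\bar\D$ deformation retracts onto $\bar U_1$ in such a way that the points of $\bar U_2$ stay in $\bar U_2$. Fix $j$. Approximating this deformation uniformly, we obtain a smooth homotopy $\vartheta_t:\bar\D\to\R^2$ with $\vartheta_0={\rm id}$, $\vartheta_t(p_0)=p_0$, and
$$
\vartheta_t(\partial\D)\cap\supp u_{1,j}=\varnothing\ \text{ for all $t$},
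\qquad
\vartheta_1(\bar\D)\cap\supp u_{2,j}=\varnothing.
$$
For $v=0$ and for $v=u_{2,j}$ consider the homotopy
$$
(p,z,t)\mapsto\big(\vartheta_t(p),\ v(\vartheta_t(p))+\chi_{\{z>0\}}\,u_{1,j}(\vartheta_t(p))\big).
$$
It is smooth, because the last term vanishes near the equator. Locally it factors through the planar map $\vartheta_t(p)$, so its rank is at most two. It fixes the image of $(p_0,0)$. The two homotopies agree at $t=1$. Composing them with $q$ and concatenating, we obtain the required homotopy from $F_j$ to $G_j$.

\noindent\underline{Proof of (a).}
Suppose that $H:Q\times[0,1]\to\R^3$ is a thin homotopy of class $C^2$ from $F$ to $G$. Let $P:Q\times[0,1]\to\R^2$ consist of the first two components of $H$.

By Sard's theorem, the critical values of $P$ form a compact null set. The images of the lateral faces under $P$ are also compact null sets, because $P$ has rank at most one on these faces. Since $\Gamma\cap\D'$ has positive area, there is an open disc $B\subset\D'$, centered on $\Gamma$, which misses all these sets.

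The set $P^{-1}(B)$ is a manifold whose boundary lies in the bottom and top faces. This boundary consists of four sheets, each mapped by $P$ diffeomorphically onto $B$. On them $H$ parametrizes the graphs of
\begin{equation}
\label{e11}
0,\qquad u_1,\qquad u_2,\qquad u_1+u_2.
\end{equation}
The map $P:P^{-1}(B)\to B$ is proper, and it is a submersion both on the manifold and on its boundary. By Ehresmann's theorem it is a trivial bundle. The fiber is a compact one-dimensional manifold with four boundary points. Hence the arcs of the fibers join the four sheets in two pairs, and the pairing is the same over all of $B$.

In $P^{-1}(B)$ we have $\rank DP=2\geq\rank DH$, so $\ker DP=\ker DH$. Thus $H$ is constant along these arcs, and the functions \eqref{e11} coincide in pairs on $B$. In particular, one of the functions $u_1$, $u_2$, $u_1+u_2$ vanishes identically on $B$. This is impossible, since $B$ meets both $U_1$ and $U_2$.
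\end{proof}

\end{document}
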